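\documentclass[twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}

\begin{document}

\title{Higher-derivative scalar fields as imperfect fluids: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the fluid description of minimally coupled scalar fields extends beyond k-essence. Among the analytic Lagrangians $L(\phi,\nabla\phi,\nabla\nabla\phi)$ which admit timelike gradients, the energy-momentum tensor avoids Hawking--Ellis type IV exactly when $L$ is, up to a divergence, a function $F(\phi,X,Y)$ of the scalar, its kinetic term $X$ and the Gram determinant $Y$ of $\nabla\phi$ and $\nabla X$. These scalars are imperfect fluids of type I or II for timelike, spacelike and null gradients, and their Lagrangian is a principal pressure. Every other theory in the class reaches type IV on local solutions of its scalar equation. For smooth Lagrangians of any finite order, with arbitrary curvature couplings, we prove that only k-essence can obey the null energy condition, or be a comoving perfect fluid, in all configurations. In the minimally coupled class, imposing the null energy condition only on solutions of the scalar equation already selects k-essence.
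\end{abstract}

\maketitle

\section{Introduction}

Many models of inflation, dark energy and black hole hair employ a scalar field whose Lagrangian contains second derivatives. Horndeski theories \cite{Horndeski} and their degenerate higher-order extensions \cite{LangloisNoui} are the best known examples. Such a scalar is commonly treated as a fluid, which is then tested against the energy conditions.

The usefulness of this picture depends on the algebraic type of the energy-momentum tensor \cite{HawkingEllis,MaedaMartinez}. A tensor of type I is diagonal in an orthonormal frame. An example is the imperfect fluid
\begin{equation}
T^{ab}=\rho\,n^an^b+p_r\,m^am^b+p_t\,s^{ab}~, \label{IPF}
\end{equation}
adapted to the 2+1+1 split $g_{ab}=-n_an_b+m_am_b+s_{ab}$ of the metric. Types II and III have real eigenvalues and a Jordan block of size two and three, respectively. Type IV has nonreal eigenvalues. Tensors of types III and IV have no rest frame and violate the null energy condition (NEC).

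A Klein--Gordon field with timelike gradient is a perfect fluid \cite{Madsen,Faraoni}, while a static k-essence field is anisotropic \cite{APLim}. Gergely, Keresztes and Gergely \cite{GKG} treated all three causal characters of the gradient for the k-essence Lagrangians $L(\phi,X)$. They found type I for timelike and spacelike gradients and type II for null gradients, identified the Lagrangian with the tangential pressure, and discussed the energy conditions.

Several families beyond k-essence have also been studied. Kinetic gravity braiding, whose Lagrangian is linear in second derivatives, is a fluid with heat flux \cite{DPSV,PSV}. Galileons and braided scalars can violate the NEC \cite{NRT,DPSV,Rubakov}, as can scalars coupled to the curvature \cite{KontouSanders}. The work closest to ours is Ref. \cite{Gergely26}, which classifies the braiding contribution for all three causal characters, finds all four types, and gives its energy conditions. For viable Horndeski theories, spacelike gradients were analyzed in Ref. \cite{MSG} and type III tensors in Ref. \cite{BFVG}.

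These works start from a given family of Lagrangians. Here we start from the properties of the fluid and find all Lagrangians that have them. In Section \ref{Fluid} we show that the description of Ref. \cite{GKG} extends to a family $F(\phi,X,Y)$ of higher-derivative Lagrangians. In Section \ref{Energy} we prove that at any derivative order, and with any curvature coupling, each of the standard energy conditions forces the theory to be k-essence. In Section \ref{Generic} we prove that every minimally coupled scalar outside the family $F(\phi,X,Y)$ reaches type IV. There we also show that, for minimal coupling, both conclusions survive when the scalar equation is imposed. Section \ref{Concl} gives a summary.

We set $16\pi G=1=c$ and write
\begin{align}
v_a&=\nabla_a\phi~, & H_{ab}&=\nabla_a\nabla_b\phi~, \notag\\
X&=\tfrac12 v^2~, & w_a&=\nabla_aX=H_{ab}v^b~, \notag\\
Z&=v\cdot w~, & Y&=v^2w^2-Z^2~.
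\end{align}
The action $S_\phi=\int d^4x\sqrt{-g}\,L$ is added to the Einstein--Hilbert action and defines
\begin{equation}
T^{ab}=\frac{2}{\sqrt{-g}}\frac{\delta S_\phi}{\delta g_{ab}}~,\qquad
E=\frac{1}{\sqrt{-g}}\frac{\delta S_\phi}{\delta\phi}~.
\end{equation}
The scalar equation is $E=0$. We take $L$ to be a scalar under orientation-preserving coordinate changes, which implies the identity
\begin{equation}
\nabla_aT^{ab}=E\,v^b~. \label{Noether}
\end{equation}

Throughout, $v\neq0$, the pair $(\phi,X)$ ranges over an open rectangle $U$ (possibly the whole plane), and all higher derivatives are unrestricted. A configuration is any local pair $(g,\phi)$ of this kind. No field equation is assumed unless stated. Two Lagrangians are called equivalent if they have the same $T^{ab}$, and hence the same $E$.

We will repeatedly use the following fact. A symmetric tensor that depends only on $\phi$, $g$ and $v$ is invariant under the elements of $SO(1,3)$ fixing $v$. It is therefore a combination of $g^{ab}$ and $v^av^b$, with coefficients depending on $\phi$ and $X$.

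\section{A higher-derivative scalar field as imperfect fluid\label{Fluid}}

For later use we begin with $L=F(\phi,X,Z,Y)$. Under $\delta g_{ab}=h_{ab}$,
\begin{align}
\delta X&=-\tfrac12h_{ab}v^av^b~, \notag\\
\delta Z&=-h_{ab}v^aw^b+v^a\nabla_a\delta X~, \notag\\
\delta Y&=-h_{ab}\Sigma^{ab}+2z^a\nabla_a\delta X~,
\end{align}
where
\begin{align}
z^a&=2Xw^a-Zv^a~, \notag\\
\Sigma^{ab}&=w^2v^av^b+2Xw^aw^b-2Zv^{(a}w^{b)}~.
\end{align}
These obey
\begin{gather}
z\cdot v=0~,\quad z^2=2XY~,\quad \Sigma v=Yv~,\quad \Sigma w=Yw~, \notag\\
2X\Sigma^{ab}=Yv^av^b+z^az^b~. \label{ids}
\end{gather}
One integration by parts gives
\begin{align}
T^{ab}&=Fg^{ab}+\mu\,v^av^b-2F_Zv^{(a}w^{b)}-2F_Y\Sigma^{ab}~, \notag\\
\mu&=\nabla_a\left(F_Zv^a+2F_Yz^a\right)-F_X~, \label{TF}
\end{align}
with subscripts denoting partial derivatives.

In the rest of this section $F=F(\phi,X,Y)$, and we abbreviate
\begin{equation}
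\lambda_z=F-2YF_Y~,\qquad \lambda_v=\lambda_z+2X\mu~.
\end{equation}
By Eq. (\ref{ids}), $Tv=\lambda_vv$ and $Tz=\lambda_zz$.

\subsection{Timelike scalar field gradient}

Let $n^a=v^a/\sqrt{-2X}$. The vector $z^a$ is spatial, and we choose $m^a$ along it (arbitrarily if $z=0$). Then $\Sigma^{ab}=Y(m^am^b-n^an^b)$, and the scalar is the type I fluid (\ref{IPF}) with
\begin{equation}
\rho=-\lambda_v~,\qquad p_r=\lambda_z~,\qquad p_t=F~.
\end{equation}
The squared acceleration of $n^a$ is $Y/(8X^3)$. For timelike gradients, Lagrangians of this kind and their energy-momentum tensors are therefore known from the khronon theories of Refs. \cite{BlanchetMarsat,BlanchetSkordis}.

\subsection{Spacelike scalar field gradient}

With $m^a=v^a/\sqrt{2X}$ we have
\begin{equation}
T^{ab}=Fg^{ab}+(\lambda_v-F)\,m^am^b-\frac{F_Y}{X}\,z^az^b~.
\end{equation}
If $Y<0$, then $z^a$ is timelike. Choosing $n^a$ along it gives the fluid (\ref{IPF}) with
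\begin{equation}
\rho=-\lambda_z~,\qquad p_r=\lambda_v~,\qquad p_t=F~.
\end{equation}
These expressions also hold for $z=0$, with any $n^a$ orthogonal to $m^a$. If $Y>0$, then $z^a$ is spacelike. The tensor is again of type I, with $\rho=-F$ and principal pressures $\lambda_v$, $\lambda_z$ and $F$. If $Y=0$ and $z\neq0$, the last term is a null dust moving orthogonally to the scalar gradient. The type is then II for $F_Y\neq0$ and I otherwise.

\subsection{Null scalar field gradient}

Let $X=0$ at a point. If $Z\neq0$, then $v$ and $w$ span a timelike plane. With $s^{ab}$ the metric orthogonal to this plane,
\begin{equation}
T^{ab}=\mu\,v^av^b+\lambda_z\left(g^{ab}-s^{ab}\right)+Fs^{ab}~.
\end{equation}
If $Z=0$, then
\begin{equation}
T^{ab}=\left(\mu-2F_Yw^2\right)v^av^b+Fg^{ab}~.
\end{equation}
Both tensors are of type II when the coefficient of $v^av^b$ is nonzero, and of type I otherwise. When $X$ vanishes on an open region, $w=0$ and $\mu=-F_X$ there, which reproduces the null case of Ref. \cite{GKG}.

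Thus \emph{a scalar with Lagrangian $F(\phi,X,Y)$ is of type I or II in every configuration, and $F$ is its principal pressure in every spacelike direction orthogonal to $\nabla\phi$ and $\nabla X$.} The fluids of Ref. \cite{GKG} are the case $F_Y\equiv0$.

\section{Energy conditions at arbitrary derivative order\label{Energy}}

In this section $L$ is any smooth scalar built from $g$, $\phi$ and finitely many of their derivatives. Curvature couplings are allowed, and nothing is assumed about the order or degeneracy of the field equations. The rectangle $U$ is arbitrary, so the results also apply to timelike or spacelike gradients separately.

\subsection{Dependence on the highest derivatives\label{Top}}

As $v\neq0$, we can use the unitary gauge $x^0=\phi$ for any causal character of the gradient. Then $T^{ab}$ is a function of $\phi$, the metric components and their partial derivatives. Let $N$ be the highest order of metric derivative on which it actually depends, and suppose $N\geq1$.

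For a constant covector $\xi$ and a constant symmetric tensor $h$, we call
\begin{equation}
g_{ab}\to g_{ab}+t\,\frac{(\xi\cdot x)^j}{j!}\,h_{ab} \label{elem}
\end{equation}
an elementary change of order $j$. Here $x$ is measured from the point under study. At that point the lower derivatives are unchanged, while the $j$th derivatives shift by $t\,\xi\cdots\xi\,h$. By polarization, these shifts span all shifts of the $j$th derivatives.

We first show that under an elementary change of order $N$,
\begin{equation}
T^{ab}\to T^{ab}+t\,\tau^{ab} \label{affine}
\end{equation}
exactly, with $\tau$ independent of $t$. This is an instance of the known polynomial structure of Euler--Lagrange expressions \cite{AndersonDuchamp}, and it has a short direct proof.

Put $\mathcal{T}=\delta S_\phi/\delta g$ and let $\mathcal{T}''$ be its second variation, a bilinear differential operator of order at most $N$ in each argument. The third variation of the action is symmetric, so
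\begin{equation}
\int d^4x\,h_3\cdot\mathcal{T}''(h_1,h_2)=\int d^4x\,h_1\cdot\mathcal{T}''(h_2,h_3)
\end{equation}
for compactly supported $h_i$, which may be complex by multilinearity. Choose $h_{1,2}=fe^{\pm i\omega\xi\cdot x}h$ and $h_3=fh'$, with $f$ a test function and $h'$ constant. For large $\omega$ the right hand side is $O(\omega^N)$, while the left hand side is
\begin{equation}
\omega^{2N}\int d^4x\,f^3\,h'\cdot\frac{d^2\mathcal{T}}{dt^2}+O(\omega^{2N-1})~.
\end{equation}
The $t$-derivative is taken at each point along the shift $t\,\xi\cdots\xi\,h$ of the $N$th derivatives. Since $N\geq1$, the integral must vanish for all $f$ and $h'$. Hence $d^2\mathcal{T}/dt^2=0$ at every point of every configuration, which proves Eq. (\ref{affine}).

Next we use Eq. (\ref{Noether}) to restrict the highest derivatives, as in Horndeski's construction \cite{Horndeski}. Derivatives of order $N+1$ enter its left hand side only through $\partial_aT^{ab}$. Hence $E$ is affine in them, with coefficients depending on derivatives of order at most $N$. An elementary change of order $N+1$ shifts $\nabla_aT^{ab}$ by $t\,\xi_a\tau^{ab}$. Denoting the shift of $E$ by $t\,\eta$, we obtain
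\begin{equation}
\xi_a\tau^{ab}=\eta\,v^b~. \label{symbol}
\end{equation}

\subsection{Null energy condition\label{NEC}}

Suppose that, for each fixed $g$, $\phi$, $v$ and null $k$ at a point, $T^{ab}k_ak_b$ is bounded below as a function of the remaining derivatives. This is weaker than the NEC.

If $N\geq1$, Eq. (\ref{affine}) holds for all real $t$, so $\tau^{ab}k_ak_b=0$ for every null $k$. Therefore $\tau^{ab}=\alpha g^{ab}$, and Eq. (\ref{symbol}) becomes $\alpha\,\xi^b=\eta\,v^b$. This gives $\alpha=0$ whenever $\xi$ is not parallel to $v$, and by continuity for all $\xi$. As the elementary changes span all shifts, $T^{ab}$ does not depend on the derivatives of order $N$, contrary to the definition of $N$.

Hence $N=0$. The tensor then depends only on $\phi$, $g$ and $v$, so that
\begin{equation}
T^{ab}=p\,g^{ab}+\mu\,v^av^b \label{rankone}
\end{equation}
with $p$ and $\mu$ functions of $(\phi,X)$. Equation (\ref{Noether}) requires $(p_X+\mu)w^b$ to be parallel to $v^b$. Since $w$ is arbitrary, $\mu=-p_X$, and this is the energy-momentum tensor of the k-essence Lagrangian $p(\phi,X)$.

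\subsection{Perfect fluid form}

Suppose instead that Eq. (\ref{rankone}) holds in all configurations, with $p$ and $\mu$ allowed to depend on any number of derivatives. For timelike gradients this means that the scalar is a perfect fluid comoving with its gradient. Equation (\ref{Noether}) makes $\nabla p+\mu w$ parallel to $v$, hence
\begin{equation}
dp\wedge w\wedge v=0~.
\end{equation}
Assume that the highest metric derivatives in $p$ have order $j\geq1$, and let $\dot p$ be its rate of change under an elementary change of order $j$. The corresponding change of order $j+1$ leaves $v$ and $w$ fixed and shifts $dp$ by $t\,\dot p\,\xi$. Thus $\dot p=0$ on the dense set where $\xi\wedge w\wedge v\neq0$, and therefore everywhere, a contradiction. It follows that $p=p(\phi,X)$, and $\mu=-p_X$ as before.

K-essence itself has both of the assumed properties, so we have proved the following.

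\medskip\noindent\textbf{Result 1.} \emph{For a smooth Lagrangian of any finite order, the following statements are equivalent.}

\emph{(a) The null energy $T^{ab}k_ak_b$ is bounded below at each fixed $g$, $\phi$, $\nabla\phi$ and null $k$.}

\emph{(b) The tensor $T^{ab}$ has the form (\ref{rankone}) in all configurations.}

\emph{(c) The Lagrangian is equivalent to a k-essence Lagrangian $p(\phi,X)$.}\medskip

The weak, dominant and strong energy conditions each imply the NEC. Their known forms for k-essence (Table I of Ref. \cite{Gergely26}, where $X$ has the opposite sign) therefore give the complete list of theories, of any order, that obey them in all configurations. These are the Lagrangians $p(\phi,X)$ with $p_X\leq0$ for the NEC, and in addition
\begin{align}
p&\leq\max(0,2Xp_X) &&\text{(weak)}~, \notag\\
p&\leq Xp_X &&\text{(dominant)}~, \notag\\
p&\geq|X|\,p_X &&\text{(strong)}~.
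\end{align}

\section{Algebraic type of a generic minimally coupled scalar field\label{Generic}}

We now consider the general minimally coupled Lagrangian with second derivatives,
\begin{equation}
L=L(\phi,v_a,H_{ab})~, \label{lag}
\end{equation}
where the algebraic dependence on the metric is understood. This is the highest order at which minimal coupling is unambiguous, since reordering third derivatives produces curvature terms.

We assume that $L$ is real analytic and that $U$ contains negative values of $X$. The set of allowed $(\phi,v,H)$ is either connected, or has two components exchanged by $-1\in SO(1,3)$. Hence an analytic covariant identity which holds on an open subset holds everywhere.

\subsection{The energy-momentum tensor}

Let $P^{ab}=\partial L/\partial H_{ab}$ and $Q=\partial P/\partial H$. We regard $Q$ both as a linear map $\sigma\mapsto Q\sigma$ and as a symmetric bilinear form $Q(\sigma,\sigma')$ on symmetric tensors. We call $\sigma$ transverse if $\sigma_{ab}v^b=0$.

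If $Q\equiv0$, then $L$ is a combination of $1$, $\Box\phi$ and $Z$ with coefficients depending on $(\phi,X)$. For any function $W(\phi,X)$,
\begin{equation}
\nabla_a(Wv^a)=W\Box\phi+2XW_\phi+W_XZ~. \label{div}
\end{equation}
Up to a divergence we may therefore take $L=A(\phi,X)+B(\phi,X)Z$. This is kinetic gravity braiding, and Eq. (\ref{TF}) gives its known tensor \cite{DPSV,Gergely26},
\begin{align}
T^{ab}={}&(A+BZ)g^{ab}-2Bv^{(a}w^{b)} \notag\\
&+\left(B\Box\phi+2XB_\phi-A_X\right)v^av^b~. \label{KGB}
\end{align}

For general $Q$ we use
\begin{equation}
\delta H_{ab}=-\tfrac12v^c\left(\nabla_ah_{bc}+\nabla_bh_{ac}-\nabla_ch_{ab}\right) \label{dH}
\end{equation}
and integrate by parts, obtaining
\begin{equation}
T^{ab}=2v^{(a}\nabla_cP^{b)c}-v^c\nabla_cP^{ab}+\dots~.
\end{equation}
The omitted terms depend only on $g$, $\phi$, $v$ and $H$. In the unitary gauge $H_{ab}=-\Gamma^0_{ab}$, which takes arbitrary values as the first derivatives of the metric vary. It also follows that $T^{ab}$ is affine in the second derivatives of the metric.

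An elementary change of order two shifts $\nabla_cH_{ab}$ by $t\,\xi_c\sigma_{ab}$, where
\begin{equation}
\sigma_{ab}=\tfrac12(\xi\cdot v)h_{ab}-\xi_{(a}h_{b)c}v^c~. \label{sigma}
\end{equation}
It thus shifts $T$ by $t\,\tau[\xi,Q\sigma]$, with the notation
\begin{equation}
\tau^{ab}[\xi,\Pi]=2v^{(a}\Pi^{b)c}\xi_c-(\xi\cdot v)\Pi^{ab}~. \label{tau}
\end{equation}
When $\xi\cdot v\neq0$, a suitable transverse $h$ produces any transverse $\sigma$, and a suitable $h\propto\xi\xi$ produces $\sigma=\xi\xi$.

At fixed $g$, $\phi$, $v$ and $H$, let $\mathcal{V}$ be the linear space of all shifts of $T$ generated by the second derivatives of the metric. We have shown that
\begin{equation}
\tau[\xi,Q\sigma]\in\mathcal{V}\quad\text{for $\sigma$ transverse or $\sigma=\xi\xi$}~. \label{inV}
\end{equation}
Since $\mathcal{V}$ is closed, this holds for all $\xi$.

For a timelike gradient we use an orthonormal frame with $e_0=n=v/\sqrt{-2X}$. Up to the common factor $\sqrt{-2X}$, Eq. (\ref{tau}) reads
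\begin{align}
\tau^{00}&=\xi_0\Pi^{00}+2\Pi^{0i}\xi_i~, \notag\\
\tau^{0i}&=\Pi^{ij}\xi_j~,\qquad \tau^{ij}=-\xi_0\Pi^{ij}~. \label{comp}
\end{align}
The heat flux in this frame is $q_i=T^{0i}$.

\subsection{Heat flux leads to type IV\label{Heat}}

We first note that if $q\neq0$, then $T^{ab}+t\,n^an^b$ is of type IV for some real $t$. Indeed, diagonalize the spatial block of $T$, with eigenvalues $\pi_i$, and let $q_1\neq0$. For nonreal $\lambda$, the vector with components $\left(1,\,q_i/(\pi_i-\lambda)\right)$ is an eigenvector with eigenvalue $\lambda$ provided
\begin{equation}
\lambda+T^{00}+t+\sum_i\frac{q_i^2}{\lambda-\pi_i}=0~.
\end{equation}
The imaginary part of this condition is $\sum_iq_i^2/|\lambda-\pi_i|^2=1$. It has a solution on the half-line $\mathrm{Re}\,\lambda=\pi_1$, $\mathrm{Im}\,\lambda>0$, along which the sum decreases from infinity to zero. The real part then fixes $t$.

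Now assume that the scalar is never of type IV when its gradient is timelike. We show that its heat flux vanishes identically.

Let $Q\equiv0$ first, and suppose that $B\neq0$ at some point with $X<0$. The tensor (\ref{KGB}) has $q\neq0$ when $w$ is not parallel to $v$. Adding a multiple of the spatial metric to $H$ leaves $w$ and $Z$ fixed and changes $\Box\phi$ arbitrarily. This shifts $T$ by an arbitrary multiple of $nn$, so type IV occurs. Hence $B\equiv0$, and the theory is k-essence.

Next let $Q\not\equiv0$, and suppose that $q\neq0$ in some configuration. By analyticity $Q\neq0$ on a dense open set. We can thus fix $g$, $\phi$, $v$ and an open set $\mathcal{O}$ of values of $H$, such that for each $H\in\mathcal{O}$ we have $Q\neq0$ and some configuration has $q\neq0$. All tensors in $T+\mathcal{V}$ have real eigenvalues, so the observation above gives
\begin{equation}
nn\notin\mathcal{V}~. \label{nonn}
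\end{equation}
Moreover, each $\tau\in\mathcal{V}$ has real eigenvalues, being the limit of $(T+t\tau)/t$ as $t\to\infty$. We reach a contradiction in three steps.

\subsubsection{The transverse part of $Q$}

Let $\Pi=Q\sigma$ with $\sigma$ transverse. If $\Pi^{ij}=0$, then $\tau[\xi,\Pi]$ is proportional to $nn$ by Eq. (\ref{comp}). By Eq. (\ref{nonn}) it vanishes for all $\xi$, so $\Pi=0$. Thus $\Pi$ is determined by its spatial block.

Now take $\xi_0=0$ and $\Pi^{0i}\xi_i=0$. Only the components $\tau^{0i}$ survive, and such a tensor has a pair of imaginary eigenvalues unless it is zero. Hence $\Pi^{ij}\xi_j=0$ on a subspace of codimension at most one, and $\Pi^{ij}$ has rank at most one.

The sum of two linearly independent symmetric matrices of rank one has rank two. The tensors $Q\sigma$ with $\sigma$ transverse therefore form a space of dimension at most one.

\subsubsection{The remaining part of $Q$}

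If this space is zero, put $Q'=Q$. Otherwise $Q$ restricts to a nonzero symmetric form on transverse tensors. In that case we choose a transverse $\sigma_*$ with $Q(\sigma_*,\sigma_*)\neq0$, and put
\begin{equation}
\Pi_*=Q\sigma_*~,\qquad Q'=Q-\frac{\Pi_*\otimes\Pi_*}{Q(\sigma_*,\sigma_*)}~.
\end{equation}
In both cases $Q'$ annihilates all transverse tensors. It thus factors through $\sigma\mapsto\sigma n$:
\begin{equation}
Q'(\sigma,\sigma')=M^{ab}(\sigma n)_a(\sigma'n)_b~,
\end{equation}
with $M$ symmetric. Then $Q'(\xi\xi)^{ab}=\xi_0\,n^{(a}M^{b)c}\xi_c$, and Eq. (\ref{comp}) gives
\begin{equation}
\tau[\xi,Q'(\xi\xi)]=\sqrt{-2X}\,\xi_0\,M^{ab}\xi_a\xi_b\;nn~.
\end{equation}
The left hand side belongs to $\mathcal{V}$, by Eq. (\ref{inV}) and linearity in $\Pi$. Equation (\ref{nonn}) then forces $M=0$, so $Q'=0$.

As $Q\neq0$, the image of $Q$ is spanned by a single tensor $\Pi_*$, whose spatial block has rank exactly one. This holds at every $H\in\mathcal{O}$.

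\subsubsection{Rotational invariance}

The map $H\mapsto P(H)$ commutes with the rotations fixing $v$. For a generator $\Omega\in\mathfrak{so}(3)$ this means
\begin{equation}
\Omega\cdot P(H)=Q\,(\Omega\cdot H)~.
\end{equation}
The right hand side lies on one line. The generators annihilating $P(H)$ therefore form a subalgebra of dimension at least two, which must be all of $\mathfrak{so}(3)$.

Hence $P^{ij}\propto\delta^{ij}$ throughout $\mathcal{O}$. Differentiating along $\sigma_*$ gives $\Pi_*^{ij}\propto\delta^{ij}$, which cannot have rank one. This contradiction shows that $q=0$ in every configuration with timelike gradient.

\subsection{Lagrangians without heat flux\label{NoHeat}}

Suppose that $q\equiv0$ for timelike gradients. Then $\tau^{0i}=0$ for all $\tau\in\mathcal{V}$. For transverse $\sigma$, Eqs. (\ref{inV}) and (\ref{comp}) give $(Q\sigma)^{ij}=0$. Thus $P^{ij}$ depends on $H$ only through the four components $H_{0a}$. Write $D^{ija}=\partial P^{ij}/\partial H_{0a}$. The choice $\sigma=\xi\xi$ gives
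\begin{equation}
\xi_0\,D^{ija}\xi_a\xi_j=0\quad\text{for all }\xi~.
\end{equation}
Therefore $D^{ij0}=0$, and $D^{ijl}$ is antisymmetric in $j,l$. Being also symmetric in $i,j$, it vanishes. So $P^{ij}$ is independent of $H$.

At $H=0$ the tensor $P^{ab}$ is a combination of $g^{ab}$ and $v^av^b$. Let $W(\phi,X)$ be the coefficient of $g^{ab}$, which is analytic on $U$. Then $P^{ij}=W\delta^{ij}$ for all $H$. By Eq. (\ref{div}), the Lagrangian
\begin{equation}
L'=L-\nabla_a(Wv^a)
\end{equation}
is unchanged by transverse shifts of $H$. This holds for timelike $v$, and by analyticity for all $v$. Hence $L'=L'(\phi,v,w)$.

For $X<0$, rotational invariance makes $L'$ a function $F(\phi,X,Z,Y)$, which is smooth where $z\neq0$. By Eqs. (\ref{ids}) and (\ref{TF}), the part of $T^{ab}v_b$ orthogonal to $v$ is $-F_Zz^a$. Hence $F_Z=0$. Equivalently, $L'$ is invariant under $w\to w+tv$, an identity which again extends to all $v$.

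It remains to check that a single analytic function $F(\phi,X,Y)$ represents $L'$ for all causal characters. For $X>0$, the Lagrangian depends on $w$ only through $z$. Nonzero vectors $z$ of equal norm $2XY$ are related by transformations fixing $v$, so $L'$ is a function of $(\phi,X,Y)$, the case $z=0$ following by continuity. This function is analytic, because every value of $Y$ is attained with $\partial Y/\partial w=2z\neq0$.

For $X\leq0$ only values $Y\leq0$ occur. Take null vectors with $k\cdot l=-1$ and set $v=k-Xl$, $w=ul$, so that $v^2=2X$ and $Y=-u^2$. On this family $L'$ is analytic in $(\phi,X,u)$. It is even in $u$ for $X<0$, hence for all $X$. It therefore defines a function $F$ analytic on a neighborhood of $U\times(-\infty,0]$. The equality $L'=F(\phi,X,Y)$ holds for $X<0$, and by analytic continuation near every point with $X=0$. There it matches the function found for $X>0$.

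Thus $L$ equals $F(\phi,X,Y)$ up to a divergence.

\subsection{Imposing the scalar equation\label{Shell}}

We now show that the scalar equation does not remove the configurations of type IV or those with negative null energy. Let the Lagrangian (\ref{lag}) be inequivalent to k-essence. We claim that on a dense open set of $(\phi,v,H)$, the coefficient $\eta$ in Eq. (\ref{symbol}) is nonzero for some $\xi$ and $h$.

If $Q\equiv0$, then $B\not\equiv0$ and $N=1$. For transverse $h$, Eqs. (\ref{KGB}) and (\ref{dH}) give
\begin{equation}
\eta=\tfrac12B\,(\xi\cdot v)^2\,h^a{}_a~, \label{etaKGB}
\end{equation}
which proves the claim wherever $B\neq0$.

If $Q\not\equiv0$, contraction of Eq. (\ref{tau}) with $\xi_a$ gives $\eta=Q(\xi\xi,\sigma)$. Suppose that at some point this vanishes for all $\xi$ and $h$. Since the tensors $\xi\xi$ span all symmetric tensors, $Q$ annihilates the transverse ones. Hence $Q(\sigma,\sigma')=M^{ab}(\sigma v)_a(\sigma'v)_b$ for a symmetric $M$. The choice $\sigma=\xi\xi$ gives $(\xi\cdot v)^2M^{ab}\xi_a\xi_b=0$, so $Q=0$ at that point. Thus $N=2$, and the claim holds wherever $Q\neq0$.

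Take any configuration whose data at a point lie in this dense set, and choose $\xi$, $h$ with $\eta\neq0$. Let $\hat g$ be the Taylor polynomial of degree $N$ of its metric in the unitary gauge, and set
\begin{equation}
\phi=x^0~,\qquad g_{ab}=\hat g_{ab}+f(x)\,h_{ab}~.
\end{equation}
By Subsection \ref{Top}, $E=0$ is an analytic quasilinear equation of order $N+1$ for $f$. Impose vanishing Cauchy data on the hyperplane $\xi\cdot x=0$, which is noncharacteristic at the point because $\eta\neq0$. The Cauchy--Kovalevskaya theorem gives a local analytic solution. The derivatives of $f$ up to order $N$ vanish at the point, so there the solution has the same $T^{ab}$ as the original configuration.

Being of type IV and violating the NEC are both open conditions. If either occurs in some configuration, it also occurs in the dense set, and hence on a solution.

Finally, the NEC cannot hold for all configurations in any open subrectangle of $U$. By Result 1, $T^{ab}$ would be independent of the metric derivatives there. By analyticity it would be so everywhere, and by Subsection \ref{NEC} the theory would be k-essence.

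Together with Section \ref{Fluid} and Subsections \ref{Heat} and \ref{NoHeat}, this completes the classification.

\medskip\noindent\textbf{Result 2.} \emph{An analytic Lagrangian $L(\phi,\nabla\phi,\nabla\nabla\phi)$ which admits timelike gradients falls, up to a divergence, into exactly one of three classes.}

\emph{(i) $L=F(\phi,X)$. The scalar is always of type I or II, and it obeys the NEC exactly where $F_X\leq0$.}

\emph{(ii) $L=F(\phi,X,Y)$ with $F_Y\not\equiv0$. The scalar is always of type I or II, with the fluid variables of Section \ref{Fluid}.}

\emph{(iii) All remaining Lagrangians. The scalar equation has local solutions with timelike gradient whose energy-momentum tensor is of type IV on an open region.}

\emph{In classes (ii) and (iii), the scalar equation has local solutions violating the NEC in every open range of $(\phi,X)$ within $U$.}

\subsection{Imposing the Einstein equation}

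The metric of these solutions was not required to obey the Einstein equation, and back-reaction can restrict the algebraic type \cite{MMV}. Each of them does solve $2G^{ab}=T^{ab}+T_M^{ab}$ with an additional source $T_M$, which is conserved because $E=0$. For timelike gradients this source can be made to obey the dominant energy condition.

To see this, let $\gamma_{ab}=g_{ab}+n_an_b$ at the chosen point, and add $-\frac{\kappa}{2}\gamma_{cd}x^cx^d\,\gamma_{ab}$ to $\hat g_{ab}$. This is a sum of elementary changes of order two with $\xi\cdot v=0$ and transverse $h$. By Eq. (\ref{sigma}) it leaves $T^{ab}$ at the point unchanged, while it adds $\kappa(3n^an^b-\gamma^{ab})$ to $G^{ab}$. For $N=2$ the function $f$ does not contribute to the curvature at the point. For $N=1$ its contribution is independent of $\kappa$, since Eq. (\ref{etaKGB}) vanishes for these changes. As $\kappa\to\infty$, the tensor $T_M/\kappa$ at the point tends to a perfect fluid with $\rho>0$ and pressure $-\rho/3$. For large $\kappa$ the dominant energy condition therefore holds strictly near the point.

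The additional source cannot always be omitted in class (iii). Consider, for $X<0$,
\begin{equation}
L=\beta\left(K_{ab}K^{ab}-K^2\right)~,
\end{equation}
with $K_{ab}$ the extrinsic curvature of the level sets of $\phi$ and a constant $\beta\neq0,-1$. Up to a divergence, the bracket is the shift-dependent part of the Einstein--Hilbert Lagrangian. Variation of the shift thus gives $T^{0i}=-2\beta G^{0i}$ in the comoving frame. This does not vanish identically, so the theory is in class (iii). Without other matter, however, the Einstein equation gives $(1+\beta)G^{0i}=0$, and every solution is of type I.

\section{Concluding remarks\label{Concl}}

The fluid description of Ref. \cite{GKG} has three main features: the energy-momentum tensor is of type I or II, the Lagrangian is a pressure, and the energy conditions can be met by a choice of Lagrangian. We have found how far these features extend.

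The first two hold for the Lagrangians $F(\phi,X,Y)$, for every causal character of the gradient. Among the analytic minimally coupled theories admitting timelike gradients, no other theory avoids type IV. In particular, any such theory which admits type III also admits type IV. The type IV branch found for braiding in Ref. \cite{Gergely26} is thus shared by all theories outside a single family, including those nonlinear in the second derivatives.

The third feature does not extend beyond k-essence. Any other theory of a single scalar, whatever its derivative order, degeneracy or coupling to curvature, has null energy unbounded below at some fixed values of the field and its gradient.

For minimal coupling, the NEC violation persists on solutions of the scalar equation. This last statement cannot hold for all curvature couplings. The Lagrangian $-\frac12[\nabla(\phi+R)]^2$ is not equivalent to k-essence, yet on solutions its energy-momentum tensor is that of the free field $\phi+R$.

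Our arguments are local, and they assume that the Lagrangian is regular for all values of the higher derivatives. They do not exclude that the energy conditions hold on particular solutions, or below the cutoff of an effective theory. We have not determined whether every theory of class (iii) also reaches type IV with a spacelike gradient. Nor have we determined whether the NEC violation always persists when the Einstein equation is imposed with no other source.

\end{document}
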